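# FOCUSING OF RELATIVISTIC MEMBRANES: THE ROLE OF THE CO-DIMENSION

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the Raychaudhuri equations of Capovilla and Guven imply a focusing theorem for closed extremal membranes of worldsheet dimension $D\ge2$ in an arbitrary spacetime of dimension $N$. The full non-linear system, including shear and vorticity, is reduced exactly to a linear wave equation. When $N=D+1$, sufficiently strong initial convergence forces focusing, and we obtain a sharp bound on the time it takes. When $N\ge D+2$, the corresponding statement fails on every worldsheet with trivial normal bundle. The time components of the initial expansion and vorticity can then be changed at will, with an arbitrarily small effect on the relative separation of neighboring membranes over any finite time. In particular, any finite stretch of the history of a closed string in four or more dimensions belongs to a regular congruence of extremal strings which is initially irrotational and converges as strongly as one likes.

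## I. INTRODUCTION

Cosmic strings and domain walls are described, to a first approximation, by timelike surfaces of extremal area [1]. These surfaces generalize geodesics, and one would like to know which properties of families of geodesics they inherit. Among the most important is focusing. The Raychaudhuri equation shows that an irrotational geodesic congruence with large initial convergence $c$ develops a caustic within a time of order $1/c$ [2]. The argument needs no information about the shear, and it works in any dimension.

Capovilla and Guven extended the Raychaudhuri equations to extremal worldsheets [3]. They noted that the quadratic terms in their equation for the expansion have no definite sign, and they left open whether a focusing argument exists. Carter and Zafiris subsequently reformulated and generalized the underlying identities [4].

Focusing itself has been established only under additional assumptions. Kar studied examples [5], and obtained a focusing theorem for strings from an oscillation theorem of Pagan and Stocks [6]. There the shear and vorticity are omitted, the potential must be positive and monotone along both null directions, and no focusing time is given. Cho and Hong, using a different decomposition, derived a focusing inequality for strings [7]. They assume relations between the temporal and spatial shears and vorticities throughout the evolution, and their time bound contains an integral of the unknown solution. A review of the earlier work is given in [8].

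In this paper we answer the question for the untruncated equations, without any symmetry. Fix a closed extremal membrane with trivial normal bundle, and an initial slice of its worldsheet. Let $\mathcal T_{\max}$ be the supremum of the lifespans of all congruences of extremal membranes about it. Let $\mathcal T(c)$ be the same supremum, restricted to congruences whose initial temporal vorticity vanishes and whose initial temporal expansion is everywhere at most $-c$. Precise definitions follow in Sects. II and III. For a geodesic, $\mathcal T(c)=O(1/c)$ in every co-dimension.

**Main Theorem.** *Let $D\ge 2$.*

1. *If $N-D=1$, then $\mathcal T(c)=O(1/c)$ as $c\to\infty$.*
2. *If $N-D\ge2$, then $\mathcal T(c)=\mathcal T_{\max}>0$ for every $c$.*
3. *If $N-D\ge2$ and $D=2$, then $\mathcal T_{\max}$ is the entire lifetime of the string.*

No curvature hypothesis enters parts 2 and 3, so no energy condition can restore the geodesic result.

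We fix our notation in Sect. II. In Sect. III we solve the Cauchy problem and identify the solutions which describe actual families of membranes.

Sect. IV contains the focusing theorem, from which part 1 follows. Parts 2 and 3 are proved, in stronger forms, in Sects. V and VI.

In Sect. VII we show that focusing does occur eventually, in any co-dimension, on a stable non-resonant static worldsheet. We also give examples which mark the limits of our results. We conclude in Sect. VIII. The technical estimates are proved in two appendices.

All fields are smooth, and the membranes have no boundary.

## II. MATHEMATICAL PRELIMINARIES

### II.1 The Raychaudhuri system

Put $k=N-D$ and $d=D-1\ge1$. We consider an embedded, globally hyperbolic, extremal worldsheet $m=(t_-,t_+)\times S$, with $S$ compact and connected and $t_-<0<t_+\le\infty$. Its metric is

$$\gamma=-\alpha^2dt^2+q_t .\tag{2.1}$$

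We write $S_t$ for the slices, $u=\alpha^{-1}\partial_t$ for their unit normal, and $m_T=[0,T]\times S$ for $0<T<t_+$. A subscript $u$ denotes contraction with $u^a$; we call this the temporal component. The scalar wave operator is $\Delta=\nabla^a\nabla_a$.

We assume that there is a global orthonormal normal frame $n^i$. This is necessary for the existence of a congruence in the sense of Sect. III, and it is automatic for a string in an oriented spacetime. The normal covariant derivative is $\tilde\nabla_a$, with curvature $\Omega_{ab}=[\tilde\nabla_a,\tilde\nabla_b]$. The linearized equation of motion is the Jacobi equation [9],

$$\mathcal L\Phi\equiv\tilde\nabla^a\tilde\nabla_a\Phi-M^2\Phi=0,\tag{2.2}$$

where $M^2$ is the symmetric matrix

$$(M^2)^{ij}=-K_{ab}{}^iK^{ab\,j}-\gamma^{ab}R_{\mu\nu\rho\sigma}\,n^{\mu i}e_a^\nu\, n^{\rho j}e_b^\sigma .\tag{2.3}$$

Here $e_a$ are the tangent vectors and $K_{ab}{}^i$ is the extrinsic curvature.

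If $m$ is a leaf of a foliation, the deformation is measured by $J_a{}^{ij}=g(D^ie_a,n^j)$, where $D^i$ is the spacetime derivative along $n^i$. We regard $J_a$ as a matrix acting on normal vectors, $(J_av)^j=J_a{}^{ij}v_i$. The Raychaudhuri system, Eqs. (5.3), (5.4) and (5.6) of [3], then reads

$$\tilde\nabla^aJ_a+J^aJ_a=M^2,\tag{2.4}$$

$$\tilde\nabla_aJ_b-\tilde\nabla_bJ_a-[J_a,J_b]=\Omega_{ab}.\tag{2.5}$$

The components of (2.5) tangent to $S_0$ are constraints on the initial data. We decompose

$$J_a=\frac1k\Theta_aI+\Sigma_a+\Lambda_a\tag{2.6}$$

into the expansion, the symmetric traceless shear, and the antisymmetric vorticity.

### II.2 Two facts about wave equations

On a globally hyperbolic manifold, the Cauchy problem for $\mathcal L$ has a unique global smooth solution. The usual energy estimate holds in Sobolev spaces of every real order [10]. Let $\|\cdot\|$ denote the supremum norm on $m_T$. Combining the energy estimate with the Sobolev embedding gives, for $s>d/2$,

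$$\|\Phi\|\le C\Big(\|\Phi\|_{H^s(S_0)}+\|\tilde\nabla_u\Phi\|_{H^{s-1}(S_0)}+\sup_{0\le t\le T}\|\mathcal L\Phi\|_{H^{s-1}(S_t)}\Big).\tag{2.7}$$

For $s>d/2+1$ the right hand side also bounds the first derivatives of $\Phi$. We denote by $U[g_0,g_1]$ the solution of (2.2) with $\Phi=g_0$ and $\tilde\nabla_u\Phi=g_1$ on $S_0$. A $k\times k$ matrix whose columns solve (2.2) will be called a *Jacobi matrix*.

We also use Cauchy stability for quasi-linear systems

$$\gamma^{ab}(\xi,\Psi,\partial\Psi)\,\partial_a\partial_b\Psi^i=F^i(\xi,\Psi,\partial\Psi),\tag{2.8}$$

with $\gamma^{ab}$ Lorentzian and the slices spacelike [11]. Suppose that a solution exists on $m_T$, and that its Cauchy data are varied smoothly with finitely many parameters. Then, for small values of the parameters, the solutions exist on $m_T$ and depend smoothly on them.

## III. EXACT SOLUTION OF THE CAUCHY PROBLEM

For a geodesic, the Raychaudhuri equations are linearized by a Jacobi matrix [2]. For membranes, the relation $\tilde\nabla_a\Phi=J_a\Phi$ was used in [3] to recover perturbation theory, and the hypersurface equation was seen to be linear. Jacobi fields play a related role for Riemannian minimal foliations [12]. We now show that this relation captures the whole system.

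Eq. (2.5) says that the connection $\tilde\nabla_a-J_a$ is flat. Given data satisfying the constraints, we can therefore find an invertible matrix $\Phi_0$ on the universal cover of $S_0$ which is parallel for this connection. A deck transformation multiplies $\Phi_0$ on the right by a constant matrix, the holonomy. On the cover of $m$, define

$$\Phi=U[\Phi_0,J_u\Phi_0].\tag{3.1}$$

The *lifespan* of the data is the supremum of those $T<t_+$ for which (2.4) and (2.5) have a smooth solution on $m_T$.

**Theorem 1.** *(a) Data satisfying the constraints determine a unique solution,*

$$J_a=(\tilde\nabla_a\Phi)\Phi^{-1}.\tag{3.2}$$

*Its lifespan is the first positive time at which $\det\Phi$ has a zero, or $t_+$ if there is none.*

*(b) If the lifespan $T$ is less than $t_+$, then $\int_0^t\alpha\Theta_u(t',x)\,dt'\to-\infty$ as $t\to T$, for some $x\in S$.*

*(c) A solution on $m_T$ has trivial holonomy if and only if it is induced by a family $X(\xi,y)$ of extremal embeddings of $m_T$, with $y$ near $0$ in $\mathbb R^k$, such that $X(\cdot,0)$ is the given embedding and $X$ is a local diffeomorphism.*

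*Proof.* By uniqueness for (2.2), $\Phi$ has the same holonomy as $\Phi_0$. Hence (3.2) and the zero set of $\det\Phi$ descend to $m$. Whenever $\tilde\nabla_a\Phi=J_a\Phi$, we have

$$\tilde\nabla_a\tilde\nabla_b\Phi=(\tilde\nabla_aJ_b+J_bJ_a)\Phi.\tag{3.3}$$

Where $\Phi$ is invertible, the trace and the antisymmetric part of (3.3) give (2.4) and (2.5).

Conversely, let $J_a$ be a solution on $m_T$. By flatness, $\Phi_0$ extends to an invertible parallel matrix on the cover of $m_T$. By (3.3) and (2.4) the extension solves (2.2), so it coincides with (3.1). This proves (a). Part (b) follows from

$$\Theta_a=\partial_a\ln|\det\Phi|.\tag{3.4}$$

For (c), suppose first that a family is given. Reparametrize its members so that $\partial_yX$ is normal at $y=0$, and call this invertible matrix $\Phi$. The normal projection of the identity $D_a\partial_yX=D_ye_a$ is $\tilde\nabla_a\Phi=J_a\Phi$. Since $\Phi$ is single valued, the holonomy is trivial.

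Now suppose that the holonomy is trivial. Use the normal exponential map to describe nearby surfaces as graphs $X=(\xi,\Psi(\xi))$. A graph is extremal when $\gamma^{ab}(\partial_a\partial_bX^\mu+\Gamma^\mu_{\nu\rho}\partial_aX^\nu\partial_bX^\rho)$ is tangent to it. This is a system of the form (2.8), whose linearization at $\Psi=0$ is (2.2). Solve it with data $(\Phi_0y,J_u\Phi_0y)$. For small $y$ the solution exists on $m_T$, and $\partial_y\Psi|_{y=0}=\Phi$. As $\Phi$ is invertible, the inverse function theorem gives the required family. ∎

We reserve the word *congruence* for a solution with trivial holonomy, and we say that it *focuses* if its lifespan is less than $t_+$. Congruences are thus described by invertible Jacobi matrices on $m_T$ itself. By part (b), the shear and vorticity cannot diverge while the expansion stays bounded.

## IV. THE FOCUSING THEOREM

For a congruence, put $l=|\det\Phi|^{1/k}$. The trace of (2.4) becomes Eq. (5.18) of [3],

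$$\Delta l=Vl,\qquad V=\frac1k\big(\operatorname{tr}M^2+\Lambda^{a\,ij}\Lambda_{a\,ij}-\Sigma^{a\,ij}\Sigma_{a\,ij}\big).\tag{4.1}$$

Positive $V$ favors focusing. Thus temporal shear and spatial vorticity assist it, whereas spatial shear and temporal vorticity oppose it. For a hypersurface,

$$V=M^2=-K_{ab}K^{ab}-R_{\mu\nu}n^\mu n^\nu\tag{4.2}$$

is fixed by the worldsheet alone.

We remove the spatial derivatives from (4.1) by integrating over slices, a device familiar from oscillation theory [13]. Define

$$d\nu=\alpha^{-1}\sqrt q\,d^dx,\qquad h=\partial_t\ln(\sqrt q/\alpha)=-\alpha^2\Delta t,$$

and the mean initial expansion rate

$$\bar\theta=\frac{\int_{S_0}\dot l\,d\nu}{\int_{S_0}l\,d\nu}=\frac{\int_{S_0}\alpha\,\Theta_u\,l\,d\nu}{k\int_{S_0}l\,d\nu}.\tag{4.3}$$

By (3.4), $\bar\theta$ depends only on the initial values of $\Theta_a$.

**Theorem 2.** *Let $H(t)$ and $\kappa(t)$ be continuous, and let $z$ solve*

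$$\ddot z+H\dot z+\kappa z=0,\qquad z(0)=1,\quad\dot z(0)=\bar\theta.\tag{4.4}$$

*Suppose that $z$ has its first zero at $T_0<t_+$, and that $\dot z\le0$ on $[0,T_0]$. If $h\le H$ and $\alpha^2V\ge\kappa$ wherever the congruence is defined in $m_{T_0}$, then it focuses no later than $T_0$.*

*Proof.* Otherwise $l$ is smooth and positive on $m_{T_0}$. Integrating (4.1) over a slice gives

$$\frac d{dt}\int_{S_t}\dot l\,d\nu=-\int_{S_t}\alpha^2Vl\,d\nu .$$

The Wronskian $W=\int_{S_t}(z\dot l-\dot zl)\,d\nu$ therefore satisfies

$$\dot W=-\int_{S_t}\big[(h-H)\dot z+(\alpha^2V-\kappa)z\big]\,l\,d\nu\le0 .\tag{4.5}$$

By (4.3), $W(0)=0$. But $\dot z(T_0)<0$, so $W(T_0)=-\dot z(T_0)\int l\,d\nu>0$. This is a contradiction. ∎

For a hypersurface, the hypotheses involve only the worldsheet and the initial data. The bound is sharp: if $h=H$ and $\alpha^2M^2=\kappa$, then $\Phi=z(t)$ solves (2.2) and focuses exactly at $T_0$.

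The result is simplest when $\Delta t=0$. This holds for conformal time on a string, and for inertial time on an extremal membrane in Minkowski space. If $\alpha^2V\ge\mu^2$ for a constant $\mu\ge0$, and $\bar\theta<0$, then

$$T_0=\frac1\mu\arctan\frac\mu{|\bar\theta|}\le\frac1{|\bar\theta|},\tag{4.6}$$

with the limit understood at $\mu=0$. The congruence need only converge on average.

Part 1 of the Main Theorem now follows. Let $k=1$, fix a slab, and choose constants $H$ and $\kappa$ which bound $h$ and $\alpha^2M^2$ on it. Write $z=z_1+\bar\theta z_2$, where $z_1$ and $z_2$ solve (4.4) with data $(1,0)$ and $(0,1)$. On a fixed short interval, $|\dot z_1|\le1$ and $\dot z_2\ge1/2$. If $\Theta_u\le-c$, then $\bar\theta\le-c\min_{S_0}\alpha$. For large $c$ we thus have $\dot z\le-|\bar\theta|/4$ on that interval, and so $T_0\le4/(c\min_{S_0}\alpha)$.

## V. FAILURE OF FOCUSING IN HIGHER CO-DIMENSION

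When $k\ge2$, Theorem 2 is conditional, because $V$ contains the unknown shear and vorticity. For a geodesic one removes the condition by requiring the initial vorticity to vanish. We now show that this cannot be done for any membrane.

**Theorem 3.** *Let $D\ge2$ and $k\ge2$, and let $\Phi$ be a Jacobi matrix which is invertible on $S_0$. Prescribe a function $\theta$ and an antisymmetric matrix field $\Lambda$ on $S_0$. For every $T<t_+$ and $\epsilon>0$ there is a Jacobi matrix $\hat\Phi$, with $\|\hat\Phi-\Phi\|<\epsilon$ on $m_T$, such that on $S_0$*

$$\det\hat\Phi=\det\Phi,\qquad\hat\Theta_u=\theta,\qquad\hat\Lambda_u=\Lambda.\tag{5.1}$$

The idea is to let a large oscillating shear act on a small oscillating displacement. The mean of their product cancels the change in the expansion and vorticity. This use of oscillations is borrowed from convex integration [14].

The difficulty is that the oscillations propagate, and for $D>2$ they may be amplified at caustics. We prevent this by giving them random signs, in the spirit of [15]. The required estimate is proved in Appendix A.

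**Lemma 1.** *Fix $T$ and finitely many matrix fields $G$ on $S_0$. For each sufficiently large $\lambda$ there are smooth functions $f_2,\dots,f_k$ on $S_0$ such that, for all $G$, $i$ and $j$,*

$$\|U[f_jG,0]\|\le C\lambda^{1/8},\qquad\|U[0,f_jG]\|+\|U[0,(f_if_j-\delta_{ij})G]\|\le C\lambda^{-3/8},\tag{5.2}$$

*with $C$ independent of $\lambda$.*

*Proof of Theorem 3.* Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\mathbb R^k$. For $v\in\mathbb R^k$, the matrix

$$Q(v)=v\mathbf e_1^T+\mathbf e_1v^T-v_1(\mathbf e_1\mathbf e_1^T+\mathbf e_2\mathbf e_2^T)$$

is symmetric and traceless, and $Q(v)\mathbf e_1=v$. It is here that we need $k\ge2$.

Let $(\Phi_0,J_u\Phi_0)$ be the data of $\Phi$, and put $B=J_u-\theta I/k-\Lambda$. Define

$$Q_1=Q(B\mathbf e_1),\qquad Q_j=Q\big((B-Q_1)\mathbf e_j\big),\qquad E_j=\mathbf e_1\mathbf e_j^T\qquad(j\ge2).$$

All sums below run from $2$ to $k$. Since $(B-Q_1)\mathbf e_1=0$, we have $\sum_jQ_jE_j=B-Q_1$. With $Z=\theta I/k+\Lambda+Q_1$, this says

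$$Z+\sum_jQ_jE_j=J_u.\tag{5.3}$$

For $\eta>0$, set

$$\hat\Phi_0=\Big(I+\eta\sum_jf_jE_j\Big)\Phi_0,\qquad\hat J_u=Z+\eta^{-1}\sum_jf_jQ_j,\tag{5.4}$$

and let $\hat\Phi=U[\hat\Phi_0,\hat J_u\hat\Phi_0]$. The $E_j$ are strictly upper triangular and the $Q_j$ are symmetric and traceless, so (5.1) holds exactly. By (5.3),

$$\hat J_u\hat\Phi_0-J_u\Phi_0=\Big[\sum_jf_j\big(\eta ZE_j+\eta^{-1}Q_j\big)+\sum_{i,j}(f_if_j-\delta_{ij})Q_iE_j\Big]\Phi_0.\tag{5.5}$$

Choose the $f_j$ by Lemma 1, applied to the fields $E_j\Phi_0$, $ZE_j\Phi_0$, $Q_j\Phi_0$ and $Q_iE_j\Phi_0$. Then

$$\|\hat\Phi-\Phi\|\le C\big[\eta\lambda^{1/8}+(\eta+\eta^{-1}+1)\lambda^{-3/8}\big].$$

For $\eta=\lambda^{-1/4}$ this is $O(\lambda^{-1/8})$. ∎

If $\Phi$ is invertible on $m_T$, so is $\hat\Phi$ for small $\epsilon$. Taking $\theta=-c$ and $\Lambda=0$ gives $\mathcal T(c)\ge\mathcal T_{\max}$, and the reverse inequality holds by definition. The Jacobi matrix $U[I,0]$ shows that $\mathcal T_{\max}>0$. This proves part 2 of the Main Theorem.

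## VI. STRINGS

### VI.1 Congruences carried by null waves

To find $\mathcal T_{\max}$, we need Jacobi matrices which remain invertible for a long time. We construct them by geometrical optics [16], letting the normal frame spin so rapidly that $M^2$ becomes negligible.

**Theorem 4.** *Let $k\ge2$, and suppose that there is a phase $\phi:m_T\to\mathbb R/2\pi\mathbb Z$ whose gradient $\ell^a$ is null and nowhere zero. Then there is a congruence on $m_T$, whatever $M^2$ and $\Omega_{ab}$ may be.*

*Proof.* We first need a $2\pi$-periodic loop $R$ in $SO(k)$ whose mean, as a matrix, is zero. For even $k$, rotate $k/2$ coordinate planes by the angle $\vartheta$. For odd $k\ge3$, multiply such a rotation of the first $k-1$ coordinates by a rotation through $2\vartheta$ of the last $k-1$. The non-zero frequencies of the two factors differ, so the mean of the product is $(\mathbf e_k\mathbf e_k^T)(\mathbf e_1\mathbf e_1^T)=0$.

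Put $R_0=R$, and let $R_r$ be the periodic primitive of $R_{r-1}$ with zero mean. For a positive integer $\lambda$ and any matrix field $b$,

$$\mathcal L\big(bR_r(\lambda\phi)\big)=(\mathcal Lb)R_r+\lambda(\mathcal Db)R_r',\qquad\mathcal D=2\ell^a\tilde\nabla_a+\Delta\phi .\tag{6.1}$$

Each integral curve of $\ell^a$ crosses each slice once. We may therefore solve successively

$$\mathcal Db_0=0,\qquad\mathcal Db_r=-\mathcal Lb_{r-1},$$

with $b_0=I$ and $b_r=0$ for $r\ge1$ on $S_0$. Since parallel transport is orthogonal, $b_0=aP$, with $P\in SO(k)$ and $a$ a positive function. If $\Delta\phi=0$, then $a=1$. By (6.1),

$$\mathcal L\sum_{r=0}^n\lambda^{-r}b_rR_r(\lambda\phi)=\lambda^{-n}(\mathcal Lb_n)R_n(\lambda\phi).\tag{6.2}$$

The right hand side is $O(1/\lambda)$ in $H^{n-1}$ on each slice. Let $\Phi$ be the Jacobi matrix with the same Cauchy data as the sum. Applying (2.7) with $s=n>d/2$, we obtain

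$$\Phi=aP\,R(\lambda\phi)+O(1/\lambda)\tag{6.3}$$

uniformly on $m_T$. This matrix is invertible for large $\lambda$. ∎

On a string such a phase always exists. Take an angular coordinate $\sigma$ on $S_0$, and extend it to be constant along the right-moving null curves, which never cross. This proves part 3 of the Main Theorem. A phase also exists, in any dimension, when $m$ is the metric product of a time interval and a flat torus.

### VI.2 Covariantly irrotational data

For a string we can impose all the usual conditions for focusing on the initial slice, and still keep the congruence almost rigid.

**Theorem 5.** *Let $D=2$ and $N\ge4$. Choose $T<t_+$, $\epsilon>0$, and any constants $c$ and $V_0$. There is a congruence on $m_T$ such that*

$$\Lambda_a=0,\qquad\Theta_u=-c,\qquad\Theta_\sigma=0,\qquad V\ge V_0\qquad\text{on }S_0,\tag{6.4}$$

*and yet $\|\Phi^T\Phi-I\|<\epsilon$ on $m_T$.*

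We use two lemmas, proved in Appendix B.

**Lemma 2.** *Every smooth loop $S_0\to SL(k,\mathbb R)$ is a uniform limit of smooth loops $G$ in $SL(k,\mathbb R)$ for which $(\tilde\nabla_\sigma G)G^{-1}$ is symmetric and traceless.*

**Lemma 3.** *If $D=2$, then $\|U[g_0,g_1]\|\le C(\sup|g_0|+\sup|g_1|)$.*

*Proof of Theorem 5.* In two dimensions a null gradient satisfies $*d\phi=\pm d\phi$, so $\Delta\phi=0$ and $a=1$. The matrix (6.3) is thus as close to $SO(k)$ as we wish, and its determinant is one on $S_0$. We modify it three times, each time by an arbitrarily small amount in the norm $\|\cdot\|$.

First, Theorem 3 gives $\Theta_u=-c$ and $\Lambda_u=0$ without changing the initial determinant. Call the resulting data $(\Phi_0,J_u\Phi_0)$.

Next, keeping $J_u$ fixed, replace these data by $(G,J_uG)$, where $G$ approximates $\Phi_0$ as in Lemma 2. The change is small by Lemma 3. Now $\Lambda_\sigma$ and $\Theta_\sigma$ also vanish on $S_0$.

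Finally, let $\Gamma_1$ and $\Gamma_2$ be orthonormal, constant, symmetric traceless matrices, and add to $J_u$ the shear

$$\rho\,(\Gamma_1\cos n\sigma+\Gamma_2\sin n\sigma).$$

Its norm is $\rho$ at every point. By (4.1), we can fix $\rho$ so large that $V\ge V_0$ on $S_0$ for all $n$. As $n\to\infty$, the change in $\tilde\nabla_u\Phi$ tends weakly to zero in $L^2$, and hence strongly in $H^{-1/4}$. By (2.7) with $s=3/4$, the change in $\Phi$ tends to zero uniformly. ∎

By Theorem 1(c), these congruences are realized by exact solutions of the Nambu equations, which foliate a neighborhood of the given string for the whole time $T$. In particular, the lower bound on $V$ in Theorem 2 cannot be replaced by a bound on the initial slice.

## VII. STATIC WORLDSHEETS AND EXAMPLES

Theorem 5 excludes a bound on the focusing time. It does not exclude eventual focusing, which can occur for a reason unrelated to initial convergence.

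Suppose that $t_+=\infty$ and that $\alpha$ and $q$ are independent of $t$. Suppose also that, in a frame parallel along $\partial_t$, the normal connection and $M^2$ are independent of $t$. Then (2.2) takes the form $\ddot\Phi=-\mathcal H\Phi$, with $\mathcal H$ elliptic and self-adjoint in $L^2(d\nu)$. Let $\psi_n$ be a real orthonormal basis of eigenvectors, with eigenvalues $\omega_n^2$.

**Theorem 6.** *Suppose that all $\omega_n^2>0$, and that*

$$\pm\omega_{n_1}\pm\dots\pm\omega_{n_k}\ne0\tag{7.1}$$

*for all signs and all distinct indices $n_1,\dots,n_k$. Then every congruence focuses.*

For $k=1$ this is an oscillation theorem of the type proved by Kahane [13].

*Proof.* We have $\Phi=\sum_n\psi_n(a_n\cos\omega_nt+b_n\sin\omega_nt)$, with constant row vectors $a_n$ and $b_n$. The series converges absolutely because the data are smooth. Expand the determinant by multilinearity in its columns. Terms which repeat a mode vanish. At any fixed point $x$, therefore,

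$$\det\Phi(t,x)=\sum_\omega c_\omega e^{i\omega t}$$

is an absolutely convergent series, and $c_0=0$ by (7.1). Each $c_\omega$ is the mean of $e^{-i\omega t}\det\Phi$ over $t\ge0$. If $\det\Phi(t,x)$ kept one sign, we would have $|c_\omega|\le|c_0|=0$ for all $\omega$. This contradicts $\det\Phi(0,x)\ne0$. ∎

To construct examples, note that any metric $\gamma$ and any symmetric matrix field $M^2$ are realized by the totally geodesic surface $y=0$ in

$$ds^2=\Big(1+\frac1D(M^2)_{ij}y^iy^j\Big)\gamma_{ab}\,d\xi^ad\xi^b+dy^idy^i.\tag{7.2}$$

This follows by expanding the area to second order in $y$. Below, the flat cylinder has metric $-dt^2+d\sigma^2$, with $\sigma$ of period $2\pi$.

*The time in Theorem 5 cannot be infinite.* For $k=2$, condition (7.1) says that the spectrum is simple. On the flat cylinder take $M^2=\operatorname{diag}(\mu_1^2+\cos\sigma,\ \mu_2^2+\cos\sigma)$, with $\mu_1,\mu_2>1$. The periodic spectrum of Mathieu's equation is simple [17], so (7.1) holds when $\mu_1^2-\mu_2^2$ avoids a countable set. For this string in four dimensions every congruence focuses, although $\mathcal T(c)=\infty$ for every $c$.

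*The null phase in Theorem 4 cannot simply be dropped.* Let $m$ be the product of $\mathbb R$ with the unit two-sphere, let $M^2=I/4$, and let $k$ be odd. The frequencies are half-odd integers, so $\Phi(t+2\pi)=-\Phi(t)$. The determinant changes sign, and $\mathcal T_{\max}\le2\pi$. Thus part 3 of the Main Theorem does not extend to $D=3$.

*Trivial holonomy is needed in Theorem 2.* On the flat cylinder with $k=1$ and $M^2=\mu^2$, the one-form $J=-c\,dt+\sqrt{c^2+\mu^2}\,d\sigma$ solves (2.4) and (2.5) for all time.

*Permanently vanishing vorticity and $\operatorname{tr}M^2>0$ do not suffice.* Let $k\ge2$, and let $p(\sigma)$ be a loop of positive matrices of unit determinant, with $p'$ nowhere zero. In

$$ds^2=-dt^2+d\sigma^2+e^{-2ct}p_{ij}(\sigma)\,dy^idy^j,$$

the surfaces of constant $y$ form a totally geodesic congruence which never focuses. It has $\Lambda_a=0$ and $\Theta_u=-kc$ at all times. The trace of (2.4) gives $\operatorname{tr}M^2=\frac14\operatorname{tr}[(p^{-1}p')^2]-kc^2$. This is as large as we wish if the loop is traversed sufficiently many times.

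## VIII. CONCLUSIONS

The answer to the question left open in [3] depends on the co-dimension. Closed extremal hypersurfaces obey a sharp focusing theorem. In higher co-dimension, the initial temporal expansion and vorticity place no restriction on the attainable lifespan. For closed strings in four or more dimensions, the lifespan can be made to approach the lifetime of the string.

The congruences responsible have large, rapidly varying shear, and the neighborhoods which they foliate may be very thin. It follows that a singularity theorem for strings modeled on the geodesic argument must control the shear or vorticity by further hypotheses, as the assumptions of [6,7] do. An energy condition cannot take their place.

We have not determined $\mathcal T_{\max}$ for a general worldsheet with $D\ge3$. Theorem 4 and the spherical example show that the answer differs between flat tori and round spheres, whose null geodesics refocus.

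## APPENDIX A

Here we prove Lemma 1. All constants are independent of $\lambda$.

Choose a maximal $1/\lambda$-separated set of points $x_p$ in $S_0$. Let $\chi\ge0$ be a smooth function equal to one on $[0,1]$ and to zero beyond $2$. Divide each function $\chi(\lambda\operatorname{dist}(x,x_p))$ by the square root of the sum of their squares. This gives $O(\lambda^d)$ functions $\chi_p$ with $\sum_p\chi_p^2=1$. Each support meets a bounded number of the others. Define

$$f_j=\sum_p\varepsilon_{jp}\chi_p,\tag{A.1}$$

where the $\varepsilon_{jp}$ are independent, uniformly distributed signs.

Call a collection of $O(\lambda^d)$ matrix fields $w_p$ *admissible* if each has support of volume $O(\lambda^{-d})$, each point lies in a bounded number of supports, and the derivatives of each order $r$ are uniformly $O(\lambda^r)$. The fields $\chi_pG$ are admissible. For an admissible collection and real numbers $c_p$,

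$$\Big\|\sum_pc_pw_p\Big\|_{H^r}\le C_r\lambda^{r-d/2}\Big(\sum_pc_p^2\Big)^{1/2}.\tag{A.2}$$

For integer $r\ge0$ this follows from the bounded overlap, and for real $r\ge0$ by interpolation.

Apply (2.7) with $s=d/2+1/16$. For the velocity data, bound the $H^{s-1}$ norm by the $H^{s-1/2}$ norm, whose order is positive. Now use (A.2), and take the supremum over unit vectors $(c_p)$, one matrix entry at a time. At every point $\xi\in m_T$ we obtain

$$\Big(\sum_p|U[w_p,0](\xi)|^2\Big)^{1/2}\le C\lambda^{1/16},\qquad\Big(\sum_p|U[0,w_p](\xi)|^2\Big)^{1/2}\le C\lambda^{-7/16}.\tag{A.3}$$

Hoeffding's inequality [18] states that, for independent uniform signs $\varepsilon_p$ and real $a_p$,

$$\operatorname{Prob}\Big\{\Big|\sum_p\varepsilon_pa_p\Big|>r\Big(\sum_pa_p^2\Big)^{1/2}\Big\}\le2e^{-r^2/2}.$$

Take $r=\lambda^{1/16}$ and $w=\sum_p\varepsilon_pw_p$. At any given point,

$$|U[w,0](\xi)|\le C\lambda^{1/8},\qquad|U[0,w](\xi)|\le C\lambda^{-3/8},\tag{A.4}$$

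except with probability at most $C\exp(-\lambda^{1/8}/2)$.

For every choice of signs, the first derivatives of these two solutions are bounded by $C\lambda^K$ for some fixed $K$. This follows from (A.2) and the remark after (2.7). It is therefore enough to have (A.4) on a net of spacing $\lambda^{-K-1}$ in $m_T$. The size of the net is polynomial in $\lambda$. Hence, after increasing $C$, the bounds (A.4) hold on all of $m_T$ with probability tending to one. This settles the terms in (5.2) which are linear in $f_j$.

For the quadratic terms, $\sum_p\chi_p^2=1$ gives

$$(f_if_j-\delta_{ij})G=\sum_{(i,p)\ne(j,p')}\varepsilon_{ip}\varepsilon_{jp'}\,\chi_p\chi_{p'}G,\tag{A.5}$$

where the sum is over $p$ and $p'$. Each sign occurs in a bounded number of non-zero terms. We can therefore divide the terms into a bounded number of classes, such that no two terms in a class share a sign. Within a class, the products $\varepsilon_{ip}\varepsilon_{jp'}$ are independent uniform signs, and the fields $\chi_p\chi_{p'}G$ are admissible. Thus (A.4) applies to each class.

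Only a bounded number of events is involved, and each has probability tending to one. For large $\lambda$, some choice of signs satisfies all of (5.2). ∎

## APPENDIX B

*Proof of Lemma 2.* The lemma is a form of Chow's theorem on bracket-generating distributions [19], and we give a direct proof.

Write $\tilde\nabla_\sigma=\partial_\sigma-\omega(\sigma)$, with $\omega$ antisymmetric, and let $\mathfrak p$ be the space of symmetric traceless matrices. Given the loop $\Phi_0$, we seek a nearby periodic solution of

$$G'=(\omega+Y)G,\qquad Y(\sigma)\in\mathfrak p.\tag{B.1}$$

Fix a small diagonal $P\in\mathfrak p$ with distinct entries $p_i$. Choose non-negative bump functions $\beta_1,\dots,\beta_4$, of unit integral, with disjoint successive supports in $(0,1)$. For $A,B\in\mathfrak p$, with $B$ zero on the diagonal, put

$$Y_{A,B}(s)=-\beta_1P+\beta_2B+\beta_3P+\beta_4A.$$

The solution of $dF/ds=Y_{A,B}F$ with $F(0)=I$ ends at $F(1)=e^Ae^Pe^Be^{-P}$. At $A=B=0$ this equals $I$, and its differential is

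$$(A,B)\mapsto A+e^PBe^{-P}.$$

The antisymmetric part of this expression has entries $\sinh(p_i-p_j)B_{ij}$. The differential is therefore an isomorphism onto the traceless matrices.

On an arc $[\sigma_0,\sigma_0+\delta]$, put $\sigma=\sigma_0+\delta s$, $Y=Y_{A,B}/\delta$ and $G=F\,\Phi_0(\sigma_0)$. Then (B.1) becomes

$$\frac{dF}{ds}=\big(\delta\,\omega(\sigma_0+\delta s)+Y_{A,B}\big)F,\qquad F(0)=I.$$

We require $F(1)=\Phi_0(\sigma_0+\delta)\Phi_0(\sigma_0)^{-1}$, which is an equation in $SL(k,\mathbb R)$. At $\delta=0$ it is solved by $A=B=0$. The implicit function theorem gives a solution with $A,B=O(\delta)$ for small $\delta$, uniformly in $\sigma_0$ by compactness.

Divide the circle into such arcs. The pieces of $G$ agree with $\Phi_0$ at their endpoints. They join smoothly, since $Y$ vanishes near those points. On each arc, $|F-I|\le C(|P|+|A|+|B|+\delta)$. Choosing first $P$ and then $\delta$ small makes $G$ uniformly close to $\Phi_0$. ∎

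*Proof of Lemma 3.* On the universal cover, transport $\sigma$ from $S_0$ along the two families of null curves. This defines conformal coordinates $(\tau,\sigma)$ with $S_0=\{\tau=0\}$. In these coordinates (2.2) has the form

$$\partial_\tau^2\Phi-\partial_\sigma^2\Phi=\partial_\tau(a_0\Phi)+\partial_\sigma(a_1\Phi)+a_2\Phi,\tag{B.2}$$

with matrix coefficients which are bounded on $m_T$.

Apply d'Alembert's formula, and use the divergence theorem for the first two terms on the right. The value of $\Phi$ at a point is then a sum of terms bounded by $C(\sup|g_0|+\sup|g_1|)$, and of integrals of bounded multiples of $\Phi$ over the backward characteristic triangle and its two null sides. Consequently,

$$\sup_{S_t}|\Phi|\le C(\sup|g_0|+\sup|g_1|)+C\int_0^t\sup_{S_{t'}}|\Phi|\,dt'.$$

Gronwall's inequality completes the proof. ∎
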